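\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themain}{\Roman{main}}
\renewcommand{\themaincor}{\Roman{maincor}}
\renewcommand{\themainprop}{\Roman{mainprop}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\lec}{\lesssim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
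\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Relative entropy of elliptic measures]{Relative entropy of elliptic measures in disjoint domains and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam and Mourgoglou proved that if the elliptic measures $\omega^{\pm}$ of two disjoint domains in $\R^{n+1}$ are mutually absolutely continuous on a set where the coefficients have vanishing mean oscillation, then they have dimension $n$ and flat tangent measures there. We prove a quantitative version with neither hypothesis. For arbitrary disjoint domains and measurable uniformly elliptic coefficients we obtain the following.
\begin{enumerate}
\item At $\omega^+$-almost every point, the failure of $\omega^+$ to be $n$-dimensional and flat is bounded linearly by $\log(\omega^+(B)/\omega^-(B))$ and quadratically by the oscillation of the coefficients. In particular, dimension $n$ persists when absolute continuity is weakened to subpolynomial growth of $\omega^+(B)/\omega^-(B)$.
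\item The Cauchy--Schwarz bound for $\sum(\omega^+(B)\omega^-(B))^{1/2}$ over well separated balls extends, in a weighted form, to an open interval of exponents around $1/2$.
\end{enumerate}
Both statements appear to be new even for harmonic measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $n\geq1$ and let $\Omega^+,\Omega^-\subset\R^{n+1}$ be disjoint domains. Let $A$ be a real measurable matrix on $\Omega^+\cup\Omega^-$, not necessarily symmetric, with
\begin{equation}\label{e:ell}
\Lambda^{-1}|\zeta|^2\leq A\zeta\cdot\zeta,\qquad |A\zeta|\leq\Lambda|\zeta|\qquad(\zeta\in\R^{n+1}).
\end{equation}
We write $\omega^\pm$ for the elliptic measure of $-\dv(A\nabla\,\cdot)$ in $\Omega^\pm$ with a fixed pole $x^\pm$, and $\Gamma=\partial\Omega^+\cap\partial\Omega^-$. Nothing more is assumed unless we say so.

The two-phase problem asks what can be said about a set $E\subset\Gamma$ on which $\omega^+$ and $\omega^-$ are mutually absolutely continuous. For planar harmonic measure it was solved in \cite{BCGJ89,Bis91}. In higher dimensions, Kenig, Preiss and Toro \cite{KPT09} proved for two-sided NTA domains that $\omega^+|_E$ has dimension $n$ and flat tangent measures. Its rectifiability was then established by Azzam, Mourgoglou and Tolsa \cite{AMT17} and, for general domains, by the same authors with Volberg \cite{AMTV19}.

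To state the result for variable coefficients, let $\cC$ be the set of constant matrices satisfying \eqref{e:ell}, and put
\[
\osc(x,r)=\min_{A_0\in\cC}\Big(\frac1{r^{n+1}}\int_{B(x,r)\cap(\Omega^+\cup\Omega^-)}|A-A_0|^2\Big)^{1/2}.
\]
We say that $A$ is \emph{VMO at $\xi$} if $\osc(\xi,r)\to0$ as $r\to0$. As $A$ is bounded, this agrees with the definition in \cite{AM19}.

\begin{theorem}[Azzam and Mourgoglou \cite{AM19}]\label{t:AM}
Suppose that $\omega^\pm$ are mutually absolutely continuous on $E\subset\Gamma$ and that $A$ is VMO at $\omega^+$-a.e.\ point of $E$. Then $\omega^+|_E$ has dimension $n$, and at $\omega^+$-a.e.\ point of $E$ every tangent measure of $\omega^+$ is a multiple of $\cH^n$ on a hyperplane.
\end{theorem}

Neither hypothesis can simply be deleted. The harmonic measure of a Wolff snowflake can have dimension greater than $n$ or less than $n$ \cite{Wol95,LVV05}. Quasiconformal changes of variables produce the same phenomenon with mutually absolutely continuous measures and rough coefficients. We ask how much of Theorem \ref{t:AM} survives when its hypotheses fail by a given amount.

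\subsection{A two-phase estimate without absolute continuity}
We measure flatness with a variant of Tolsa's $\alpha$-numbers \cite{Tol09}. Let $\alpha=\alpha^++\alpha^-$, where
\[
\alpha^\pm(x,r)=\inf_{c,L}\ \sup_\vphi\Big|\,c\int\vphi\Big(\frac{y-x}r\Big)d\omega^\pm(y)-\int_L\vphi\,d\cH^n\Big|.
\]
Here $c\geq0$, the hyperplane $L$ meets $\overline{B(0,1/2)}$, and $\vphi\in C^2_c(B(0,1))$ satisfies $\|\vphi\|_{C^2}\leq1$.

\begin{main}\label{t:I}
There is $C=C(n,\Lambda)$ such that, for $\omega^+$-a.e.\ $\xi\in\Gamma$ and all sufficiently small $r$, the ball $B=B(\xi,r)$ satisfies
\begin{multline}\label{e:I}
\Big|\log\frac{\omega^+(B)}{r^n}\Big|+\int_r^1\alpha(\xi,s)^2\frac{ds}s\\
\leq C\Big(\log\frac{\omega^+(B)}{\omega^-(B)}+\int_r^1\osc(\xi,s)^2\frac{ds}s+\log\log\frac1r\Big).
\end{multline}
More generally, let $\nu$ be any finite Borel measure on $\Gamma$. Then for $\nu$-a.e.\ $\xi$ there is $C_\xi<\infty$ such that, for all small $r$,
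\begin{multline}\label{e:Inu}
\Big|\log\frac{\nu(B)}{r^n}\Big|+\int_r^1\alpha(\xi,s)^2\frac{ds}s\\
\leq C\Big(\log\frac{\nu(B)^2}{\omega^+(B)\omega^-(B)}+\int_r^1\osc(\xi,s)^2\frac{ds}s+\log\frac{\nu(101B)}{\nu(B)}\Big)+C_\xi .
\end{multline}
\end{main}

For the Laplacian, the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF84} gives $\omega^+(B)\omega^-(B)\lec r^{2n}$, and hence the upper bound for $\omega^+(B)/r^n$ contained in \eqref{e:I}. To our knowledge the lower bound is new even in that case.

Define the \emph{singularity exponent} by
\[
\mathfrak s(\xi)=\limsup_{r\to0}\frac1{\log(1/r)}\log\frac{\omega^+(B(\xi,r))}{\omega^-(B(\xi,r))}.
\]

\begin{maincor}\label{c:I}
At $\omega^+$-a.e.\ $\xi\in\Gamma$ where $A$ is VMO,
\[
\limsup_{r\to0}\Big(\Big|\frac{\log\omega^+(B(\xi,r))}{\log r}-n\Big|+\frac1{\log(1/r)}\int_r^1\alpha(\xi,s)^2\frac{ds}s\Big)\leq C\,\mathfrak s(\xi).
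\]
In particular, at almost every such point with $\mathfrak s(\xi)=0$, the local dimension of $\omega^+$ is $n$, and $\alpha(\xi,r)\to0$ along a set of radii of logarithmic density one.
\end{maincor}

Mutual absolute continuity makes $\omega^+(B)/\omega^-(B)$ bounded at almost every point, so Corollary \ref{c:I} contains the dimension statement of Theorem \ref{t:AM}. The condition $\mathfrak s=0$ is much weaker and allows $\omega^+\perp\omega^-$. In this generality flatness is obtained in the mean over scales. We do not reprove that all tangent measures are flat in the absolutely continuous case.

\subsection{A packing inequality}
Theorem \ref{t:I} comes from a scale invariant estimate. For a ball $B$ of radius $r$, put
\[
W_p(B)=r^n\Big(\frac{\omega^+(B)}{r^n}\cdot\frac{\omega^-(B)}{r^n}\Big)^p .
\]
For disjoint balls $B_i\subset B_0$, the Cauchy--Schwarz inequality gives $\sum W_{1/2}(B_i)\leq W_{1/2}(B_0)$. That bound holds for any two measures, and $n$ cancels from it. For elliptic measures it improves itself.

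\begin{main}\label{t:II}
There are $c\in(0,\frac14)$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $B_0$ be a ball of radius $r_0$ such that $x^\pm\notin2B_0$. Let $B_i=B(x_i,r_i)\subset B_0$, $i\geq1$, be balls such that the $100B_i$ are pairwise disjoint. Then, for $|p-\frac12|\leq c$,
\begin{equation}\label{e:II}
\sum_{i\geq1}W_p(B_i)\exp\Big(\int_{r_i}^{r_0}\big(c\,\alpha(x_i,s)^2-\osc(x_i,s)^2\big)\frac{ds}s\Big)\leq C\,W_p(2B_0).
\end{equation}
In particular, for harmonic measure $\sum_iW_p(B_i)\leq CW_p(2B_0)$ with some $p=p(n)<\frac12$.
\end{main}

This has a consequence for the joint multifractal spectrum of $\omega^\pm$. The exponent $p=\frac12$ would give only the trivial bound $d$ below.

\begin{maincor}\label{c:II}
Let $d\geq n$. The set of $\xi\in\Gamma$ at which $A$ is VMO and
\[
\liminf_{r\to0}\frac{\log\big(\omega^+(B(\xi,r))\,\omega^-(B(\xi,r))\big)}{\log r}\leq2d
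\]
has Hausdorff dimension at most $d-2c(d-n)$.
\end{maincor}

Our last result shows that the linear dependence on the ratio of the measures in \eqref{e:Inu} and the quadratic dependence on the oscillation are both of optimal order.

\begin{mainprop}\label{p:sharp}
For every $n\geq1$ the following hold.
\begin{enumerate}
\item For all small $a>0$ there are domains $\Omega^\pm$ and a nonzero measure $\nu$ on $\Gamma$ such that, with $A=I$, at $\nu$-a.e.\ point and for small $r$,
\[
\log\frac{r^n}{\nu(B)}\gtrsim a^2\log\frac1r\quad\text{and}\quad\log\frac{\nu(B)^2}{\omega^+(B)\omega^-(B)}\lec a^2\log\frac1r .
\]
\item For all small $a>0$ and either choice of sign, there are $\Omega^\pm$ and $A$ with $\|A-I\|_\infty\lec a$ such that $\omega^+$ and $\omega^-$ are mutually absolutely continuous and have local dimension $n\pm a^2/(4\log2)+O(a^3)$ almost everywhere.
\item If $0<p<\frac14$, then \eqref{e:II} fails for harmonic measure.
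\end{enumerate}
\end{mainprop}

Thus for harmonic measure the infimum of the admissible exponents $p$ lies in $[\frac14,\frac12)$. We have not determined it. Nor do we know whether the term $\log\log(1/r)$ is needed in \eqref{e:I}.

\medskip
\noindent\textbf{Discussion of related results.}
The closest earlier results are \cite{KPT09} and \cite{AM19}. Rectifiability in the setting of Theorem \ref{t:AM} was proved by Puliatti \cite{Pul22} for H\"older coefficients, and by Merlo, Mourgoglou and Puliatti \cite{MMP25} under a Dini mean oscillation condition. Goering and Skorobogatova \cite{GS25} extended Theorem \ref{t:AM}, in NTA domains, to coefficients that jump across the boundary. A jump counts as oscillation here, so their theorem is not contained in ours. All of these results assume mutual absolute continuity. Universal upper bounds for the dimension of a single harmonic measure were recently obtained by Badger and Jain \cite{BJ26}. Quadratic dependence on the coefficients is familiar from the perturbation theory of Fefferman, Kenig and Pipher \cite{FKP91} and from planar quasiconformal distortion \cite{Smi10,PS11}.

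Our proof uses an idea from \cite{KT06,KPT09}: where $\omega^+$ and $\omega^-$ are nearly proportional, a difference of multiples of the Green functions is nearly harmonic. The volume estimates that make this work in general domains follow \cite{AMTV19}. We measure proportionality by relative entropy, which telescopes over scales as in the local entropy averages of Hochman and Shmerkin \cite{HS12}. The main point is Lemma \ref{l:main}, where all errors are of second order. No monotonicity formula or singular integral estimate is used.

\section{Notation}
We write $\bB=B(0,1)$, and $tB$ for the concentric dilate of an open ball $B$. Lebesgue measure is $|\cdot|$, and $f_\pm=\max(\pm f,0)$. Constants implicit in $\lec$, $\approx$ and $O(\cdot)$ depend only on $n$, $\Lambda$ and any subscripts shown. Sums over the letters $s$ and $t$ run over integer powers of $2$. A term $a\log(a/a')$ with $a=0$ is zero.

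\section{Elliptic Measures}

\subsection{Green functions and subsolution estimates}
Extend $A$ by the identity to $\R^{n+1}$. Let $u^\pm=G_{\Omega^\pm}(x^\pm,\cdot)$ be the Green functions, extended by zero. They are nonnegative and belong to $W^{1,2}_{\rm loc}(\R^{n+1}\setminus\{x^\pm\})$, they satisfy $u^+u^-=0$, and
\begin{equation}\label{e:riesz}
\int\vphi\,d\omega^\pm=-\int A^T\nabla u^\pm\cdot\nabla\vphi\qquad\text{for }\vphi\in C^1_c(\R^{n+1}\setminus\{x^\pm\}).
\end{equation}
See \cite[Section 4]{AM19} for regular domains. In general, exhaust $\Omega^\pm$ by smooth bounded domains. Their Green functions increase, and they are locally bounded off the pole because the complement of $\Omega^\pm$ contains a ball. Caccioppoli's inequality then lets us pass to the limit in \eqref{e:riesz}.

These are the only properties of $u^\pm$ and $\omega^\pm$ needed for Theorem \ref{t:II}. They are preserved by rescaling, and by multiplying either pair $(u^\pm,\omega^\pm)$ by a positive constant.

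\begin{lemma}\label{l:sub}
Let $B$ be a ball of radius one with $x^\pm\notin\overline{4B}$, and let $(v,\omega)$ be either of the pairs $(u^\pm,\omega^\pm)$. Then
\begin{enumerate}
\item $\sup_Bv+\|\nabla v\|_{L^2(B)}+\omega(B)\lec_\tau\int_{\tau B}v$ for $1<\tau\leq4$;
\item $|\{v=0\}\cap2B|\,\sup_{2B}v\lec\omega(4B)$;
\item $\omega(B)\lec|\{v>0\}\cap2B|^9\,\omega(4B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:riesz}, $v$ is a subsolution. So (1) follows from local boundedness \cite[Chapter 8]{GT01}, Caccioppoli's inequality and \eqref{e:riesz}.

For (2), let $w$ solve $\dv(A^T\nabla w)=0$ with $w-v\in W^{1,2}_0(4B)$. Then $w\geq v\geq0$. Let $\zeta\in W^{1,2}_0(4B)$ solve $-\dv(A\nabla\zeta)=1$, so that $0\leq\zeta\lec1$. Approximating $\zeta$ by uniformly bounded test functions, we get
\[
\int_{4B}(w-v)=-\int A^T\nabla v\cdot\nabla\zeta\lec\omega(4B).
\]
The left side is at least $|\{v=0\}\cap2B|\inf_{2B}w$, and $\sup_{2B}v\lec\inf_{2B}w$ by Harnack's inequality.

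For (3), we may assume that $\delta=|\{v>0\}\cap2B|\leq|2B|/2$. If $1<\tau<\tau'\leq2$, then
\[
\int_{\tau B}v\leq\delta\sup_{\tau B}v\lec_{\tau,\tau'}\delta\int_{\tau'B}v.
\]
Start from (1), apply this nine times, and finish with (2).
\end{proof}

\subsection{Flatness of the Green functions}
\begin{definition}
An affine function $\ell$ with $|\nabla\ell|=1$ is an \emph{$\epsilon$-model} on $B(x,r)$ if there are $c^\pm\geq0$ such that
\[
\int_{B(x,r)}|c^+u^+-c^-u^--\ell|\leq\epsilon\,r^{n+2}.
\]
We let $b(x,r)$ be the least $\epsilon$ for which there is an $\epsilon$-model with $|\ell(x)|\leq r/8$, and we call such a model \emph{optimal}.
\end{definition}

The minimum exists by compactness, and taking $c^\pm=0$ shows that $b\lec1$. Since $u^+u^-=0$, the integrand equals $|c^+u^+-\ell_+|+|c^-u^--\ell_-|$.

\begin{lemma}\label{l:tele}
Let $r$ be a power of $2$, and let $\ell$ be an $\epsilon$-model on $B(x,r)$ with $|\ell(x)|\leq r/2$. Then for $0<r'\leq r$,
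\[
|\ell(x)|\lec\epsilon r+r'+\sum_{r'\leq t\leq r}t\,b(x,t).
\]
\end{lemma}

\begin{proof}
We claim that two $\epsilon$-models $\ell,\ell'$ on $\bB$ with $|\ell(0)|,|\ell'(0)|\leq\frac12$ differ by $O(\epsilon)$ on $\bB$. We may assume $\epsilon$ is small. Both $\ell_+$ and $\ell'_+$ have norm $\approx1$ in $L^1(\bB)$ and lie within $\epsilon$ of multiples of $u^+$. Hence $\|\ell_+-\lambda\ell'_+\|_{L^1(\bB)}\lec\epsilon$ for some $\lambda\approx1$. On the ball $B(\frac78\nabla\ell,\frac18)$ we have $\ell\geq\frac14$, and therefore
\[
|\ell_+-\lambda\ell'_+|\geq\min(|\ell-\lambda\ell'|,\tfrac14)\gtrsim|\ell-\lambda\ell'|.
\]
So the affine function $\ell-\lambda\ell'$ has coefficients $O(\epsilon)$. Comparing gradients gives $\lambda=1+O(\epsilon)$, which proves the claim.

Let $\ell_t$ be an optimal model on $B(x,t)$. The claim gives
\[
|\ell(x)-\ell_r(x)|\lec r(\epsilon+b(x,r)),\qquad|\ell_{2t}(x)-\ell_t(x)|\lec t\,(b(x,2t)+b(x,t)).
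\]
Sum these down to the least $t\geq r'$, for which $|\ell_t(x)|\leq r'$.
\end{proof}

\begin{lemma}\label{l:flat}
Suppose $x^\pm\notin B(x,1)$. Let $\ell$ be an optimal model on $B(x,1)$ with constants $c^\pm$, and let $L=\{\ell=0\}$. There is $a\approx1$, the same for both signs, such that for $\vphi\in C^2_c(B(x,\frac12))$,
\[
\Big|c^\pm\int\vphi\,d\omega^\pm-a\int_L\vphi\,d\cH^n\Big|\lec(b(x,1)+\osc(x,1))\|\vphi\|_{C^2}.
\]
Consequently $\alpha(x,r)\lec b(x,t)+\osc(x,t)$ if $2r\leq t\leq4r$ and $x^\pm\notin B(x,t)$.
\end{lemma}

\begin{proof}
Let $A_0$ realize $\osc(x,1)$. Lemma \ref{l:sub}(1), applied on small balls, gives $\|c^\pm\nabla u^\pm\|_{L^2(B(x,1/2))}\lec1$. Also $\nabla u^\pm=0$ a.e.\ outside $\Omega^\pm$. So \eqref{e:riesz} yields
\begin{equation}\label{e:freeze}
c^\pm\int\vphi\,d\omega^\pm=\int c^\pm u^\pm\dv(A_0\nabla\vphi)+O(\osc(x,1)\|\vphi\|_{C^1}).
\end{equation}
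Replace $c^\pm u^\pm$ by $\ell_\pm$, and note that $\int\ell_\pm\dv(A_0\nabla\vphi)=a\int_L\vphi\,d\cH^n$ with $a=A_0\nabla\ell\cdot\nabla\ell$. The last assertion follows by scaling.
\end{proof}

\section{Relative Entropy}\label{s:ent}

\subsection{Weighted families of balls}
Let $R$ be the least power of $2$ with $R\geq400\sqrt{n+1}$, and let $M=10R$. In this section we assume that $x^\pm\notin M\bB$. We discard the part of $\omega^\pm$ outside $M\bB$ and normalize so that $\omega^\pm(M\bB)=1$.

Fix finitely many balls $B_i=B(x_i,r_i)$ with $x_i\in\bB$, $r_i\leq1$ and $\omega^\pm(B_i)>0$, such that the $100B_i$ are disjoint. Fix weights $\mu_i>0$ with $\sum\mu_i=1$, and put
\[
\mu=\sum_i\mu_i\delta_{x_i},\qquad\mu^\pm=\sum_i\mu_i\frac{\omega^\pm|_{B_i}}{\omega^\pm(B_i)},\qquad\cK^\pm=\sum_i\mu_i\log\frac{\mu_i}{\omega^\pm(B_i)}.
\]
Thus $\cK^\pm\geq0$ is the relative entropy of $\mu^\pm$ with respect to $\omega^\pm$. We will use the log-sum inequality and Pinsker's inequality, for which see \cite{CT06}.

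Let $S(z,s)=z+[-32s,32s)^{n+1}$. Given such a cube $S$ and $j\geq1$, divide $S$ into $2^{j(n+1)}$ congruent cubes $P$, which we call its \emph{$j$-cubes}. Put
\[
K^\pm_j(S)=\sum_P\mu^\pm(P)\log\frac{\mu^\pm(P)}{\omega^\pm(P)}-\mu^\pm(S)\log\frac{\mu^\pm(S)}{\omega^\pm(S)}\geq0 .
\]

\begin{lemma}\label{l:chain}
We have $\displaystyle\sum_{s\leq1}\int K_j^\pm(S(z,s))\frac{dz}{s^{n+1}}\lec j\,\cK^\pm$.
\end{lemma}

\begin{proof}
Set
\[
k(s)=\int\mu^\pm(S(z,s))\log\frac{\mu^\pm(S(z,s))}{\omega^\pm(S(z,s))}\frac{dz}{(64s)^{n+1}}.
\]
The log-sum inequality gives $0\leq k(s)\leq\cK^\pm$. By translation invariance, the integral of $K_j^\pm(S(z,s))$ against $(64s)^{-n-1}dz$ equals $k(2^{-j}s)-k(s)$. So the sum telescopes.
\end{proof}

Call $x_i$ \emph{active} at scale $s$ if $r_i\leq s$. Let $Z_s$ be the set of $z$ such that $B(z,s)$ contains an active center, and let $I(z,s)=\{i:B_i\cap S(z,s)\neq\varnothing\}$. Distinct centers satisfy $|x_i-x_k|\geq100r_i$. Hence the following hold for $z\in Z_s$.
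\begin{itemize}
\item[(G1)] Every $B_i$ that meets $B(z,30s)$ has $r_i\leq s$ and lies in $S(z,s)$.
\item[(G2)] If $i\in I(z,s)$, then $r_i\leq\sqrt{n+1}\,s$ and $|x_i-z|\leq33\sqrt{n+1}\,s$. In particular $S(z,s)\subset B(x_i,Rs/4)$.
\end{itemize}

Next we split $\sum\mu_i\log(\mu_i/r_i^n)$ into local increments. Fix a smooth, radial, radially nonincreasing $\phi$ with $1_{9\bB}\leq\phi\leq1_{10\bB}$, and a nonnegative $\chi\in C_c^\infty(\bB)$ with integral one. Let $\bar\phi(y)=\int_1^2\tau^{-n-1}\phi(y/\tau)\,d\tau$. Then
\begin{equation}\label{e:barphi}
\phi(y)-2^{-n}\phi(y/2)=n\bar\phi(y)+y\cdot\nabla\bar\phi(y),\qquad0\leq\bar\phi(y)\leq\phi(y/2).
\end{equation}
Define
\[
\Theta_s(x)=\frac1{s^n}\int\phi\Big(\frac{x-y}s\Big)d\mu(y),\qquad V_s(x)=\frac1{s^n}\int\frac{x-y}s\,\bar\phi\Big(\frac{x-y}s\Big)d\mu(y).
\]
Let $\Sigma_s(x)$ be the covariance matrix of the probability measure proportional to $\phi(\frac{x-y}{2s})\,d\mu(y)$, and set
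\[
U_s=\frac{n\,\Sigma_sV_s}{\Theta_{2s}\tr\Sigma_s},
\]
with $U_s=0$ where $\Theta_{2s}$ or $\tr\Sigma_s$ vanishes. By \eqref{e:barphi}, $|U_s|\lec1$. Finally, let
\[
J(z,s)=\int\Big[\chi\Big(\frac{x-z}s\Big)\log\frac{\Theta_s(x)}{\Theta_{2s}(x)}+(\nabla\chi)\Big(\frac{x-z}s\Big)\cdot U_s(x)\Big]d\mu(x).
\]
The second term integrates to zero in $z$. Its role is to cancel the first order part of the logarithm.

\begin{lemma}\label{l:J}
We have $\displaystyle\sum_{s\leq1}\int_{Z_s}J(z,s)\frac{dz}{s^{n+1}}=\sum_i\mu_i\log\frac{\mu_i}{r_i^n}+O(1)$.
\end{lemma}

\begin{proof}
By (G1), only active centers contribute to $J(z,s)$ when $z\in Z_s$. Each active center has $B(x_i,s)\subset Z_s$. So the integral at scale $s$ equals
\[
\sum_{i:\,r_i\leq s}\mu_i\log\frac{\Theta_s(x_i)}{\Theta_{2s}(x_i)}.
\]
Now sum in $s$. We have $\Theta_2(x_i)=2^{-n}$, while $\Theta_s(x_i)=\mu_i/s^n$ for $r_i\leq s<2r_i$.
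\end{proof}

\subsection{The main local lemma}
All errors will be measured by
\begin{multline*}
\cE(z,s)=\sum_{j\geq1}2^{-j}\big(K_j^+(S(z,s))+K_j^-(S(z,s))\big)\\
+\sum_{i\in I(z,s)}\mu_i\Big(\frac{r_i^2}{s^2}+\osc(x_i,2Rs)^2\Big).
\end{multline*}

\begin{lemma}\label{l:main}
For each $\eta>0$ there is a negative power $\rho$ of $2$, depending only on $\eta$, $n$ and $\Lambda$, such that for $s\leq1$ and $z\in Z_s$,
\begin{align}
\int_{B(z,s)}b(x,\rho s)^2\,d\mu(x)&\leq\eta\sum_{i\in I(z,s)}\mu_i\,b(x_i,Rs)^2+O_\eta(\cE(z,s)),\label{e:a}\\
|J(z,s)|&\lec_\eta\sum_{i\in I(z,s)}\mu_i\sum_{r_i\leq t\leq Rs}\frac ts\,b(x_i,t)^2+\cE(z,s).\label{e:b}
\end{align}
\end{lemma}

\begin{proof}
Rescale so that $z=0$ and $s=1$, and write $S$, $I$, $J$, $V$, $U$, $\Sigma$ without these parameters. Both sides of \eqref{e:a} and \eqref{e:b} are homogeneous of degree one in the weights. They do not change when $u^+$ or $u^-$ is multiplied by a constant. Also $\mu^\pm(S)>0$ by (G1). So within this proof we may renormalize to have
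\[
\mu^+(S)+\mu^-(S)=1,\qquad\omega^\pm(S)=\mu^\pm(S).
\]
Then $\sum_{i\in I}\mu_i\geq\frac12$, and by (G1) the balls meeting $30\bB$ have total weight at most one.

Put $\ve^2=\cE(0,1)$, and choose $k\in I$ minimizing $\beta:=b(x_k,R)$. Since $B(x_k,R)\subset B(x_i,2R)$ for $i\in I$, we have
\[
\beta^2\leq2\sum_{i\in I}\mu_i\,b(x_i,R)^2,\qquad\osc(x_k,R)\lec\ve .
\]
Let $A_0$ realize $\osc(x_k,R)$. Let $\ell$ be an optimal model on $B(x_k,R)$ with constants $c^\pm$, and let $L=\{\ell=0\}$.

Write $m=\mu(\bB)$. On $\bB$ we have $m\leq\Theta_1\leq2^n\Theta_2\lec1$, so
\begin{equation}\label{e:triv}
|J|+\int_\bB b(x,\rho)^2d\mu\lec m\log\frac em\leq1 .
\end{equation}
We will choose small constants $\beta_0$, $\rho$, $\ve_0$, in this order, depending on $\eta$. By \eqref{e:triv} we may assume $\ve\leq\ve_0$. Three preliminary facts are needed.

\smallskip
\noindent\textbf{Claim 1:} For $\vphi\in C_c^1(30\bB)$,
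\begin{equation}\label{e:pinsker}
\Big|\int\vphi\,d\mu-\int\vphi\,d\omega^\pm\Big|\lec\ve\|\nabla\vphi\|_\infty .
\end{equation}
Take $\|\nabla\vphi\|_\infty=1$. Replacing $\mu$ by $\mu^\pm$ costs at most $\sum\mu_ir_i$, summed over the balls that meet $30\bB$. This is at most $\ve$ by Cauchy--Schwarz. Let $\vphi_j$ be obtained by averaging $\vphi$ over each $j$-cube, and let $\vphi_0$ be its average over $S$. Then $|\vphi_j-\vphi_{j-1}|\lec2^{-j}$. Since $\mu^\pm(S)=\omega^\pm(S)\leq1$, Pinsker's inequality gives
\[
\Big|\int\vphi\,d(\mu^\pm-\omega^\pm)\Big|\lec\sum_{j\geq1}2^{-j}\sum_{j\text{-cubes }P}|\mu^\pm(P)-\omega^\pm(P)|\lec\sum_{j\geq1}2^{-j}K_j^\pm(S)^{1/2}\lec\ve .
\]

\noindent\textbf{Claim 2:} Let $x\in\bB$ and $0<\tau\leq1$, and suppose that $|\{u^\pm>0\}\cap B(x,6\tau)|\leq\delta$ for one of the signs. Then the total weight $m'$ of the balls with $x_i\in B(x,\tau)$ and $r_i\leq\tau$ satisfies
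\begin{equation}\label{e:thin}
m'\log\frac e{m'}\lec_\tau\ve^2+\delta^3 .
\end{equation}
Choose $j=j(\tau)$ and a union $F$ of $j$-cubes with $B(x,2\tau)\subset F\subset B(x,3\tau)$. For the sign in question, put $f=\mu^\pm(F)$ and $q=\omega^\pm(F)$. Then $m'\leq f\leq1$, and $q\lec_\tau\delta^9$ by Lemma \ref{l:sub}(3). We can write $K_j^\pm(S)$ as the sum of the nonnegative terms
\[
\mu^\pm(P)\log\frac{\mu^\pm(P)}{\omega^\pm(P)}-\mu^\pm(P)+\omega^\pm(P).
\]
Keeping those with $P\subset F$ and using the log-sum inequality, we get $K_j^\pm(S)\geq f\log\frac f{eq}$. If $f^2\geq e^2q$, it follows that $f\log(e/f)\leq K_j^\pm(S)\leq2^j\ve^2$. Otherwise $f\log(e/f)\lec f^{2/3}\lec q^{1/3}$. Since $f\log(e/f)$ increases on $[0,1]$, this proves \eqref{e:thin}.

\smallskip
\noindent\textbf{Claim 3:} If $N\geq1$ and $\|u^\pm\|_{L^1(6\bB)}\leq N$, then there is a solution $h$ of $\dv(A_0\nabla h)=0$ in $4\bB$ with
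\begin{equation}\label{e:h}
\|u^+-u^--h\|_{L^1(4\bB)}\lec N\ve .
\end{equation}
Let $u=u^+-u^-$, and let $\zeta\in C_c^\infty(5\bB)$ equal one on $4\bB$. Let $\Phi$ be the fundamental solution of $\dv(A_0\nabla\,\cdot)=\dv(A_0^T\nabla\,\cdot)$. By \eqref{e:riesz},
\[
h=u-\Phi*\Big(\zeta(\omega^+-\omega^-)+\dv\big(\zeta(A_0-A)^T\nabla u\big)\Big)
\]
is a solution in $4\bB$. If $|g|\leq1_{4\bB}$, then $\|\Phi*g\|_{C^1(5\bB)}\lec1$. So \eqref{e:pinsker} and Lemma \ref{l:sub}(1) give
\[
\Big|\int g\,(u-h)\Big|\lec\ve+\osc(x_k,R)\|\nabla u\|_{L^2(5\bB)}\lec N\ve,
\]
which is \eqref{e:h}.

Using the normalized first order Taylor polynomial of $h$ as a model, we deduce that
\begin{equation}\label{e:taylor}
b(x,\rho)\lec\frac{\rho\|\nabla^2h\|_{L^\infty(2\bB)}+N\rho^{-n-2}\ve}{|\nabla h(x)|}\qquad\text{if }x\in\bB\text{ and }|h(x)|<\frac\rho8|\nabla h(x)|.
\end{equation}
We now distinguish three cases.

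\smallskip
\noindent\textbf{Case 1: $\beta\leq\beta_0$ and $L\cap7\bB=\varnothing$.}
Here $|\ell|\geq1$ on $6\bB$, so one of the sets $\{u^\pm>0\}\cap6\bB$ has measure $O(\beta)$. By (G1) and Claim 2, $m\log(e/m)\lec\ve^2+\beta_0\beta^2$. If $\beta_0$ is small compared with $\eta$, then \eqref{e:triv} gives both \eqref{e:a} and \eqref{e:b}.

\smallskip
\noindent\textbf{Case 2: $\beta\leq\beta_0$ and $L\cap7\bB\neq\varnothing$.}
Put $\gamma=\beta+\ve$, which is small. Lemmas \ref{l:flat} and \ref{l:sub}(1) give
\[
c^\pm\int\phi\,d\omega^\pm=a\int_L\phi\,d\cH^n+O(\gamma)\approx1,\qquad c^\pm\omega^\pm(S)\lec1 .
\]
For one of the signs $\omega^\pm(S)\geq\frac12$, and for that sign $\int\phi\,d\omega^\pm\approx1$. By \eqref{e:pinsker}, it follows that $\int\phi\,d\mu\approx1$, and then that $c^\pm=c_*+O(\gamma)$ for both signs, with a common $c_*\approx1$. Hence $\|u^+-u^--\ell/c_*\|_{L^1(6\bB)}\lec\gamma$. Moreover, with $\sigma=(a/c_*)\cH^n|_L$,
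\begin{equation}\label{e:muflat}
\Big|\int\vphi\,d(\mu-\sigma)\Big|\lec\gamma\|\vphi\|_{C^2}\qquad\text{for }\vphi\in C_c^2(30\bB).
\end{equation}

\emph{Proof of \eqref{e:a}.} Claim 3 applies with $N\lec1$, and interior estimates give $\|h-\ell/c_*\|_{C^2(3\bB)}\lec\gamma$. In particular $|\nabla h|\approx1$ on $3\bB$. At the points covered by \eqref{e:taylor} we therefore have
\[
b(x,\rho)^2\leq O(\rho^2\beta^2)+O_\rho(\ve^2).
\]
At any other $x\in\bB$ we have $|h|\gtrsim\rho$ on $B(x,6\tau)$, where $\tau$ is a small fixed multiple of $\rho$. By \eqref{e:h}, Claim 2 applies there with $\delta\lec\ve/\rho$. The balls with $i\in I$ and $r_i>\tau$ have total weight at most $\ve^2/\tau^2$, so $\mu(B(x,\tau))\lec_\rho\ve^2$. All such points $x$ can be covered by $O_\rho(1)$ of the balls $B(x,\tau)$. This proves \eqref{e:a} for every sufficiently small $\rho$.

\emph{Proof of \eqref{e:b}.} Suppose first that $\Theta_1$, $\Theta_2$, $V$, $\Sigma$, $U$ were defined with $\sigma$ in place of $\mu$. Let $\Pi$ be the orthogonal projection onto the direction of $L$, and write $\dv_LV=\tr(\Pi\,DV)$. On $\bB$, the functions $\Theta_1$, $\Theta_2$ and $\tr\Sigma$ would be comparable to one, and $n\Sigma/\tr\Sigma$ would equal $\Pi$. The field $V$ would be normal to $L$, so $U$ and $\dv_LV$ would vanish. On $L$, the field $V$ would vanish and $\Theta_2$ would be a constant $\theta\approx1$.

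By \eqref{e:muflat}, passing from $\sigma$ to $\mu$ changes each of these functions by $O(\gamma)$ in $C^3(\bB)$. Consequently
\[
g=\chi\,\frac{\dv_LV}{\Theta_2}+\nabla\chi\cdot U
\]
satisfies $\|g\|_{C^2}\lec\gamma$, and on $L$ we have $g=\theta^{-1}\dv_L(\chi V)+O(\gamma^2)$. The divergence theorem on $L$ and a second use of \eqref{e:muflat} now give
\begin{equation}\label{e:g}
\int g\,d\mu=\int g\,d\sigma+O(\gamma^2)=O(\gamma^2).
\end{equation}

Since $\bar\phi$ is smooth and radial, $(y-\Pi y)\cdot\nabla\bar\phi(y)=O(|y-\Pi y|^2)$. So for $x\in\bB$, \eqref{e:barphi} implies
\[
\Theta_1(x)-\Theta_2(x)=\dv_LV(x)+O\Big(\ell(x)^2+\int_{21\bB}\ell^2d\mu\Big).
\]
On $\bB$ we also have $\log(\Theta_1/\Theta_2)=(\Theta_1-\Theta_2)/\Theta_2+O((\Theta_1-\Theta_2)^2)$. Together with \eqref{e:g}, this shows that
\[
|J|\lec\gamma^2+\int_{21\bB}\ell^2\,d\mu .
\]
If $x_i\in21\bB$, then $\ell$ is an $O(\beta)$-model on $B(x_i,R/2)$ and $|\ell(x_i)|\leq28\leq R/4$. Lemma \ref{l:tele} and Cauchy--Schwarz give
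\[
\ell(x_i)^2\lec\beta^2+r_i^2+\sum_{r_i\leq t\leq R}t\,b(x_i,t)^2,
\]
and \eqref{e:b} follows.

\smallskip
\noindent\textbf{Case 3: $\beta>\beta_0$.}
Now \eqref{e:b} follows from \eqref{e:triv}. For \eqref{e:a} it suffices to show that
\begin{equation}\label{e:case3}
\int_\bB b(x,\rho)^2d\mu\leq\eta\beta_0^2/2 .
\end{equation}
Let $\eta'\approx\eta\beta_0^2$ be so small that a set of $\mu$-measure $\eta'$ contributes at most half of this amount. We may assume $m>\eta'$. If $\ve_0$ is small, Claim 2 then shows that both sets $\{u^\pm>0\}\cap6\bB$ have measure $\gtrsim_\eta1$. They are disjoint, so Lemma \ref{l:sub}(2) gives $\|u^\pm\|_{L^1(6\bB)}\leq N$ for some $N=N(\eta)$. Let $h$ be given by Claim 3. Then $\|h\|_{L^1(4\bB)}\leq N'$ for some $N'=N'(\eta)$.

Consider all pairs $(A_0,h)$ with $A_0\in\cC$, $\dv(A_0\nabla h)=0$ in $4\bB$ and $\|h\|_{L^1(4\bB)}\leq N'$. They form a compact family under smooth convergence on compact sets. The positive measure $\nu_h=\dv(A_0\nabla h_+)$ depends weakly continuously on the pair, and it is carried by $\{h=0\}$. Since $h$ is locally Lipschitz, $\nu_h(B(x,r))\lec_\eta r^n$ for small balls centered in $2\bB$. Unless $h\equiv0$, the set $\{h=|\nabla h|=0\}$ has dimension at most $n-1$. Therefore $\nu_h(\overline\bB\cap\{\nabla h=0\})=0$. By compactness there is $\lambda=\lambda(\eta)>0$ such that, for every pair in the family,
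\[
\nu_h\big(\overline\bB\cap\{|\nabla h|\leq\lambda\}\big)<\eta' .
\]

For our particular $h$, the computation \eqref{e:freeze}, together with \eqref{e:pinsker} and \eqref{e:h}, gives
\[
\Big|\int\vphi\,d(\mu-\nu_h)\Big|\lec N\ve\|\vphi\|_{C^2}\qquad\text{for }\vphi\in C_c^2(3\bB).
\]
Hence, once $\rho$ is fixed, a sufficiently small $\ve_0$ ensures that
\[
\mu\big(\{x\in\overline\bB:|\nabla h(x)|\leq\lambda\ \text{ or }\ |h(x)|\geq\lambda\rho/8\}\big)<\eta' .
\]
Indeed, along a sequence of counterexamples with $\ve\to0$, the pairs subconverge and the measures $\mu$ tend weakly in $3\bB$ to the limiting $\nu_h$. That measure would give mass at least $\eta'$ to the corresponding compact set, contrary to the choice of $\lambda$.

At all other points of $\bB$, \eqref{e:taylor} gives $b(x,\rho)\lec_\eta\rho+\rho^{-n-2}\ve$. Taking first $\rho$ and then $\ve_0$ small proves \eqref{e:case3}.
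\end{proof}

\section{Proof of Theorem \ref{t:II}}
In the setting of Section \ref{s:ent}, write
\[
w_i=\sqrt{\omega^+(B_i)\,\omega^-(B_i)},\qquad\mathcal A_i=\int_{r_i}^1\alpha(x_i,r)^2\frac{dr}r,\qquad\mathcal O_i=\int_{r_i}^1\osc(x_i,r)^2\frac{dr}r .
\]

\begin{lemma}\label{l:entropy}
There is $C_0=C_0(n,\Lambda)$ such that, for every choice of weights,
\[
\Big|\sum_i\mu_i\log\frac{w_i}{r_i^n}\Big|+\sum_i\mu_i\mathcal A_i\leq C_0\Big(1+\sum_i\mu_i\log\frac{\mu_i}{w_i}+\sum_i\mu_i\mathcal O_i\Big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the expression in parentheses, and note that
\[
\sum_i\mu_i\log\frac{\mu_i}{w_i}=\frac{\cK^++\cK^-}2\geq0.
\]
By (G2), the set $\{z\in Z_s:i\in I(z,s)\}$ has measure $O(s^{n+1})$, and it is empty unless $r_i\leq\sqrt{n+1}\,s$. Moreover $\osc\lec1$, and $\osc(x,r)\lec\osc(x,r')$ for $r\leq r'\leq2r$. These facts and Lemma \ref{l:chain} give
\[
\sum_{s\leq1}\int_{Z_s}\cE(z,s)\frac{dz}{s^{n+1}}\lec X .
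\]

Let $Y=\sum_i\mu_i\sum_{r_i\leq t\leq1}b(x_i,t)^2$, which is finite. Integrate \eqref{e:a} over $Z_s$ against $s^{-n-1}dz$, and sum over $s\leq1$. The left side becomes
\[
|\bB|\sum_i\mu_i\sum_{r_i\leq s\leq1}b(x_i,\rho s)^2\geq|\bB|\,Y-O_\rho(1).
\]
Thus $Y\leq C_1\eta Y+O_\eta(X)$, with $C_1$ depending only on $n$. Fixing $\eta=1/(2C_1)$, we obtain $Y\lec X$.

Now treat \eqref{e:b} in the same way and use Lemma \ref{l:J}. This gives
\[
\Big|\sum_i\mu_i\log\frac{\mu_i}{r_i^n}\Big|\lec Y+X\lec X .
\]
Replacing $\mu_i$ by $w_i$ inside the logarithm changes the left side by at most $X$. Finally, Lemma \ref{l:flat} gives $\sum\mu_i\mathcal A_i\lec Y+X\lec X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:II}]
We first remain in the setting of Section \ref{s:ent}. We may assume $C_0>4$. Let $c=1/(2C_0)$ and $|p-\frac12|\leq c$. Since $W_p(B_i)=w_i(w_i/r_i^n)^{2p-1}$, we have to bound
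\[
Q=\sum_iw_i\Big(\frac{w_i}{r_i^n}\Big)^{2p-1}e^{c\mathcal A_i-\mathcal O_i}.
\]
Take $\mu_i$ to be the $i$th term divided by $Q$. Then
\[
\log Q=(2p-1)\sum_i\mu_i\log\frac{w_i}{r_i^n}+c\sum_i\mu_i\mathcal A_i-\sum_i\mu_i\mathcal O_i-\sum_i\mu_i\log\frac{\mu_i}{w_i}\leq1
\]
by Lemma \ref{l:entropy}. Undoing the normalization of $\omega^\pm$, we get $Q\lec W_p(M\bB)$.

In the setting of the theorem, we may assume that the family is finite, and we discard the balls with $W_p(B_i)=0$. There are $O(1)$ balls with $r_i>r_0/M$, and each contributes $O(W_p(2B_0))$. Cover $B_0$ by $O(1)$ balls $B'$ of radius $r_0/M$ centered in $B_0$, so that $MB'\subset2B_0$. Apply the rescaled estimate to the remaining $B_i$ centered in each $B'$. Since $\alpha$ is bounded, the scales between $r_0/M$ and $r_0$ cost only a constant factor.
\end{proof}

\section{Proofs of Theorem \ref{t:I} and the corollaries}

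\begin{proof}[Proof of Theorem \ref{t:I}]
We begin with \eqref{e:Inu}. It suffices to consider $\xi\in\frac12B_0$, where $x^\pm\notin2B_0$. For $B=B(\xi,r)$ with $r\leq r_0/2$, let $\mathcal W(\xi,r)$ be the larger of the two values taken by the corresponding summand of \eqref{e:II} at $p=\frac12\pm c$.

Consider the set of $\xi$ such that $\mathcal W(\xi,r)>\lambda\,\nu(B(\xi,101r))$ for some $r$. By Besicovitch's theorem, it is covered by $O(1)$ disjoint families of the associated balls $\overline{B(\xi,100r)}$. Theorem \ref{t:II} shows that its outer $\nu$-measure is $O_{B_0}(1/\lambda)$. So for $\nu$-a.e.\ $\xi$ we have $\mathcal W(\xi,r)\leq e^{C_\xi}\nu(101B)$ for all $r\leq r_0/2$.

Put $\Delta=\log\frac{\nu(B)^2}{\omega^+(B)\omega^-(B)}$, which we may assume is finite. Taking logarithms and enlarging $C_\xi$, we obtain
\begin{multline*}
c\,\Big|2\log\frac{\nu(B)}{r^n}-\Delta\Big|+c\int_r^1\alpha(\xi,s)^2\frac{ds}s\\
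\leq\frac\Delta2+\int_r^1\osc(\xi,s)^2\frac{ds}s+\log\frac{\nu(101B)}{\nu(B)}+C_\xi .
\end{multline*}
At $\nu$-a.e.\ point the ratios $\omega^\pm(B)/\nu(B)$ have finite limits, so $\Delta$ is bounded below. This gives \eqref{e:Inu}.

A covering argument shows that the set of $\xi$ with $\nu(B(\xi,202r))>\lambda\,\nu(B(\xi,r))$ has measure $O(\nu(\Gamma)/\lambda)$. Take $r=2^{-j}$ and $\lambda=j^2$, and apply the Borel--Cantelli lemma. At $\nu$-a.e.\ point we get
\[
\log\frac{\nu(101B)}{\nu(B)}\leq3\log\log\frac1r
\]
for all small $r$. Now \eqref{e:I} follows by taking $\nu=\omega^+|_\Gamma$, because then $\nu(B)/\omega^+(B)\to1$ at $\nu$-a.e.\ point.
\end{proof}

If $A$ is VMO at $\xi$, then $\int_r^1\osc(\xi,s)^2\,ds/s=o(\log(1/r))$. So Corollary \ref{c:I} follows on dividing \eqref{e:I} by $\log(1/r)$.

\begin{proof}[Proof of Corollary \ref{c:II}]
Let $p=\frac12-c$ and $d'>n+2p(d-n)=d-2c(d-n)$. Let $B_0$ be as above. Every point $\xi\in\frac12B_0$ of the set in question has arbitrarily small radii $r$ with
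\[
W_p(B(\xi,r))\exp\Big(-\int_r^{r_0}\osc(\xi,s)^2\frac{ds}s\Big)\geq r^{d'}.
\]
Select such balls $B_i$ so that the $100B_i$ are disjoint and the $500B_i$ cover these points. Theorem \ref{t:II} bounds $\sum r_i^{d'}$ independently of how small the radii are. Hence the set has $\sigma$-finite $\cH^{d'}$ measure.
\end{proof}

\section{Proof of Proposition \ref{p:sharp}}
We use Julia sets close to the unit circle $\mathbb T$ and the second order expansion of the pressure, following Ruelle \cite{Rue82} and McMullen \cite{McM08}.

It is enough to take $n=1$. Indeed, our planar domains are quasidisks, so their products with $\R^{n-1}$ are locally NTA. Extend $A$ by the identity in the new variables. The boundary Harnack principle \cite{Ken94} then shows that $\omega^\pm(B(\xi,r))$ is locally comparable to $r^{n-1}$ times its planar counterpart.

For small $(a_1,a_2)\in\mathbb C^2$, let $f(z)=z(z+a_1)/(1+a_2z)$. There is a conjugacy $\pi$, close to the identity, from $z\mapsto z^2$ on $\mathbb T$ to $f$ on its Julia set. It depends holomorphically on $(a_1,a_2)$ in a H\"older norm. By \cite{Slo91} it extends to a quasiconformal map of the plane with complex dilatation $O(|a_1|+|a_2|)$. Let $\Omega^+$ and $\Omega^-$ be the inside and the outside of $\pi(\mathbb T)$.

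For real parameters, put
\[
g_{a_1,a_2}=\log\Big|\frac{zf'(z)}{2f(z)}\Big|\circ\pi=-\frac{a_1+a_2}2\operatorname{Re}z+O(a_1^2+a_2^2).
\]
Write $S_Ng(z)=\sum_{j<N}g(z^{2^j})$. By bounded distortion, a dyadic arc $\mathcal I$ of generation $N$ containing $z$ satisfies
\[
\diam\pi(\mathcal I)\approx2^{-N}\exp(-S_Ng_{a_1,a_2}(z)).
\]
Let $m$ be normalized arc length, and let $\Var$ denote asymptotic variance with respect to $m$, so that $\Var(\operatorname{Re}z)=\frac12$. For $g$ small in H\"older norm,
\begin{equation}\label{e:press}
\cP(g):=\lim_{N\to\infty}\frac1N\log\int e^{-S_Ng}dm=-\int g\,dm+\frac12\Var(g)+O(\|g\|^3).
\end{equation}

If $a_1=a_2=a$, then $f$ is a Blaschke product and the arcs $\pi(\mathcal I)$ tile $\mathbb T$. Thus $\cP(g_{a,a})=0$, and so $\int g_{a,a}\,dm=a^2/4+O(a^3)$. If $a_2=0$, then $\pi_*m$ is harmonic measure in $\Omega^-$ with pole at infinity. If $a_1=0$, it is harmonic measure in $\Omega^+$ with pole at $0$. In both cases $\log|zf'/2f|$ is harmonic in the domain and vanishes at the pole, so $\int g_{a_1,a_2}\,dm=0$. By analyticity,
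\begin{equation}\label{e:mean}
\int g_{a_1,a_2}\,dm=\frac{a_1a_2}4+O(|a_1|^3+|a_2|^3).
\end{equation}

\noindent\textbf{Proof of (2):} Take $(a_1,a_2)=(a,\mp a)$, and let $A$ be the matrix of the push-forward of the Laplacian by $\pi$. Then $\|A-I\|_\infty\lec a$, and both elliptic measures are comparable to $\pi_*m$. By the ergodic theorem their local dimension is almost everywhere $\log2/(\log2+\int g_{a,\mp a}\,dm)$. Now use \eqref{e:mean}.

\smallskip
\noindent\textbf{Proof of (3):} Take $(a_1,a_2)=(a,0)$ and $A=I$. The Riemann maps conjugate $f$ to $z^2$ in $\Omega^-$, and to $z(z+a)/(1+az)$ in $\Omega^+$. Hence the ball $B_{\mathcal I}=B(\pi(z),\diam\pi(\mathcal I))$ satisfies
\begin{equation}\label{e:arcs}
\omega^-(B_{\mathcal I})\approx2^{-N},\qquad\omega^+(B_{\mathcal I})\approx2^{-N}\exp(-S_Ng_{a,a}(z)).
\end{equation}
By \eqref{e:press} and \eqref{e:mean}, the sum of $W_p(B_{\mathcal I})$ over the arcs of generation $N$ in any fixed arc has exponential growth rate
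\[
\cP\big((1-2p)g_{a,0}+p\,g_{a,a}\big)=\frac{a^2}{16}(1-4p)+O(a^3).
\]
This is positive if $p<\frac14$ and $a$ is small. The radii fall into $O(N)$ dyadic ranges, and $\pi(\mathbb T)$ is a quasicircle. So the balls split into $O(N)$ families in which the $100B_{\mathcal I}$ are disjoint. This contradicts \eqref{e:II}.

\smallskip
\noindent\textbf{Proof of (1):} In the last example, let $\nu$ be the Hausdorff measure of $\pi(\mathbb T)$ in its dimension $d$, so that $\nu(B)\approx r^d$. Bowen's formula $(1-d)\log2+\cP(d\,g_{a,0})=0$ gives Ruelle's expansion $d=1+a^2/(16\log2)+O(a^3)$. This is the first inequality.

The pull-back of $\nu$ to $\mathbb T$ is equivalent to an ergodic equilibrium state $m_a$, which is $O(a)$-close to $m$ as a functional on H\"older functions. So $\int g_{a,0}\,dm_a$ and $\int g_{a,a}\,dm_a$ are both $O(a^2)$. The second inequality now follows from \eqref{e:arcs} and the ergodic theorem.\qed

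\end{document}
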